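\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Snake}{\mathsf{S}}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Ser}{Ser}

\title[Chow classes of snake matroids]{Chow classes of snake matroids and\\ a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, direct proof of the theorem of Hamre, Schr\"oter, Vecchi and Verkama that the dual Chow class of a snake matroid is a ribbon Schur function. We split the dual Chow class into one summand for each variable. A single telescoping sum shows that parallel and series extensions act on these summands just as adding a box to the right or on top acts on semistandard fillings of a ribbon. The ribbon Schur function thus appears through its definition, without $K$-theory, Richardson varieties or Littlewood--Richardson coefficients.
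\end{abstract}
\maketitle

\section{Introduction}\noindent
A point $x$ of the complex Grassmannian $G(k,n)$ determines a matroid $\M_x$ and an orbit closure $\overline{Tx}$ for the torus $T=(\CC^*)^n$. The class of $\overline{Tx}$ in the Chow ring depends only on $\M_x$ \cite{Speyer,FinkSpeyer} and is called the \emph{Chow class} of this matroid. Its expansion in Schubert cycles,
\[
  \Sc(\M_x)\ =\ [\overline{Tx}]\ =\ \sum_{\eta\subseteq k\times(n-k)} d_\eta(\M_x)\,\sigma_\eta\,,
\]
defines the \emph{Schubert coefficients}. We record its Poincar\'e dual as the symmetric function $\Sc^c(\M_x)=\sum_\eta d_{\eta^c}(\M_x)\,s_\eta$, where $\eta^c$ is the complement of $\eta$ in the $k\times(n-k)$ rectangle.

Hamre, Schr\"oter, Vecchi and Verkama compute Chow classes by reducing to \emph{snake matroids}, the lattice path matroids of ribbons. Their main result is the following, which we reprove as Theorems~\ref{thm:ribbon} and~\ref{thm:descents}.

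\begin{theorem*}[{\cite[Theorems 4.1 and 4.11]{HSVV}}]
Let $\mathbf b$ be a composition of $n-1$ with $k$ parts, with ribbon $\rho(\mathbf b)$ and snake matroid $\Snake(\mathbf b)$. Then
\[
  \Sc^c(\Snake(\mathbf b))\ =\ s_{\rho(\mathbf b)}\,.
\]
For a partition $\eta$ of $n-1$ inside $k\times(n-k)$, the coefficient $d_{\eta^c}(\Snake(\mathbf b))$ counts the standard Young tableaux of shape $\eta$ with descent set $\Des(\mathbf b)$.
\end{theorem*}

The proof in \cite{HSVV} applies divided differences to the equivariant $K$-classes of matrix orbit closures of Berget and Fink \cite{BergetFink18,BergetFink22}. It extracts a signed recursion by means of a determinant evaluation and the Littlewood--Richardson rule, and solves it with the Jacobi--Trudi identity.

A shorter route is to recognize the orbit closure of a snake as a Richardson variety and to quote that such a variety has a skew Schur function as its dual class. This connection is raised in \cite[Remark~4.16]{HSVV} and is available from the work of Nadeau, Spink and Tewari \cite[Section~10]{NST}, Spink and Tewari \cite{SpinkTewari}, and Gonzales, Le and Lowen \cite{GLL}. That argument is brief because the computation lies in its inputs. One needs that opposite Schubert varieties meet generically transversally in an irreducible variety \cite{Kleiman,Richardson}, the dimension of the torus orbit, and the fact that skew Schur functions expand with the structure constants of the Chow ring.

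Our proof needs none of these inputs. Beyond the basic Schubert calculus that identifies the Chow ring with a ring of symmetric functions, it uses only three formal properties of Chern classes. In $m$ variables $u_1,\dots,u_m$ we write $\Sc^c(\M_x)=f_1+\dots+f_m$ and show in Theorem~\ref{thm:identity} that a parallel extension and a series extension replace $f_a$ by
\[
  u_a\,(f_1+\dots+f_a)\qquad\text{and}\qquad u_a\,(f_{a+1}+\dots+f_m)\,,
\]
respectively. These are the row and column conditions of a semistandard tableau, so no recursion is left to be solved. Both rules, and the splitting itself, are cases of one telescoping sum.

The induction along series and parallel extensions is taken from \cite{HSVV}. The use of $\PP^1$-bundles has precedents too: one underlies the formula for parallel extensions in \cite[Theorem~9.3]{BergetFink18}, and towers of them are mapped to ribbon Richardson varieties in \cite{NST}. What we add is the splitting into the $f_a$ and its two rules, which we have not seen elsewhere.

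\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation and lists the standard facts that we use. Section~\ref{sec:identity} contains the telescoping sum, and Section~\ref{sec:snakes} reads off the theorem. The last two sections, which are not needed for the proof, concern matroids other than snakes.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Ribbons and tableaux}
Fix $m\geq1$. A \emph{semistandard tableau} $\tau$ of a skew shape $\rho$ is a filling with entries from $[m]=\{1,\dots,m\}$ that increases weakly to the right and strictly downwards. Its weight $u^\tau$ has one factor $u_a$ for each entry $a$, and $s_\rho(u_1,\dots,u_m)=\sum_\tau u^\tau$. We evaluate all symmetric functions at $u_1,\dots,u_m$. Nothing is lost, since $m$ is arbitrary.

A \emph{ribbon} is built from one box by repeatedly placing a new box to the right of, or on top of, the last one. For a composition $\mathbf b=(b_1,\dots,b_k)$ of $n-1$, the ribbon $\rho(\mathbf b)$ has $n-1$ boxes, and box $i+1$ is on top of box $i$ exactly when $i$ lies in
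\[
  \Des(\mathbf b)\ =\ \{b_1,\ b_1+b_2,\ \dots,\ b_1+\dots+b_{k-1}\}\,.
\]

\subsection{Snake matroids}
Consider the paths with steps north ($\mathbf N$) and east ($\mathbf E$) that follow the edges of the boxes of $\rho(\mathbf b)$ from its southwest corner to its northeast corner. Each path has $n$ steps. The sets of positions of the north steps are the bases of the \emph{snake matroid} $\Snake(\mathbf b)$, which has rank $k$.

A subspace $x\subseteq\CC^n$ \emph{represents} the matroid $\M_x$ whose bases index its nonzero Pl\"ucker coordinates. We identify $\CC^n$ with the span of $e_1,\dots,e_n$ in $\CC^{n+1}$. The \emph{parallel} and \emph{series extensions} of $x$ are the subspaces
\[
  \Par(x)\ =\ \{(v_1,\dots,v_n,v_n)\mid v\in x\}\,,\qquad
  \Ser(x)\ =\ x\oplus\CC(e_n+e_{n+1})
\]
of $\CC^{n+1}$. The next observation is known, see \cite[Remark~2.9]{HSVV}.

\begin{lemma}\label{lem:snake}
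Suppose that $x$ represents the snake matroid of a ribbon $\rho$. Then $\Par(x)$ and $\Ser(x)$ represent the snake matroids obtained by adding a box to the right of, respectively on top of, the last box of $\rho$.
\end{lemma}

\begin{proof}
If $x$ is the row space of a matrix $(A\ \ w)$ with last column $w$, then $\Par(x)$ and $\Ser(x)$ are the row spaces of
\[
  \begin{pmatrix}A&w&w\end{pmatrix}\qquad\text{and}\qquad
  \begin{pmatrix}A&w&0\\0&1&1\end{pmatrix}.
\]
Let $B$ range over the bases of $\M_x$. The first matrix has the bases $B$ and, when $n\in B$, also $(B\setminus\{n\})\cup\{n+1\}$. In terms of paths, we append $\mathbf E$ or replace a final $\mathbf N$ by $\mathbf{EN}$. These are exactly the paths after a box is added to the right. The second matrix has the bases $B\cup\{n+1\}$ and, when $n\notin B$, also $B\cup\{n\}$. So we append $\mathbf N$ or replace a final $\mathbf E$ by $\mathbf{NE}$, which gives exactly the paths after a box is added on top.
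\end{proof}

\subsection{Chern classes}
Let $X$ be an irreducible projective variety, possibly singular, and let $\alpha$ be a polynomial in Chern classes of vector bundles on $X$ with coefficients in $\mathbb Z[u_1,\dots,u_m]$. We write $\int_X\alpha$ for the degree of the zero-dimensional part of $\alpha\cap[X]$. We use the following parts of \cite[Theorem~3.2]{FultonIT}.
\begin{itemize}
\item[(C1)] For a subbundle $E'\subseteq E$ we have $c(E)=c(E')\,c(E/E')$.
\item[(C2)] Let $\varphi\colon X'\to X$ be a morphism of irreducible projective varieties. Then $\int_{X'}\varphi^*\alpha$ equals $\int_X\alpha$ if $\varphi$ is birational, and equals $0$ if $\dim X'>\dim X$.
\item[(C3)] If the zero scheme of a section of a line bundle $L$ is a reduced irreducible divisor $D$, then $\int_X c_1(L)\,\alpha=\int_D\alpha$.
\end{itemize}

For a vector bundle $E$ and $i\in[m]$ put
\[
  H_i(E)\ =\ \bigl(1+c_1(E)\,u_i+c_2(E)\,u_i^2+\cdots\bigr)^{-1}.
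\]
By (C1), adding a trivial summand to $E$ does not change $H_i(E)$. We denote a varying subspace and the corresponding tautological bundle by the same letter.

The tautological subbundle $V$ on $G(k,n)$ has $H_i(V)=\sum_r\sigma_{[r]}u_i^r$, see \cite[Section~5.6]{EisenbudHarris}. By Pieri's formula, multiplying by $H_i(V)$ adds a horizontal strip with weight $u_i$ per box. Hence $H_1(V)\cdots H_m(V)=\sum_\eta\sigma_\eta\, s_\eta(u_1,\dots,u_m)$. Since $d_{\eta^c}(\M_x)=\int_{\overline{Tx}}\sigma_\eta$ by the duality of Schubert cycles, the definition of the dual Chow class reads
\begin{equation}\label{eq:dual}
  \Sc^c(\M_x)\ =\ \int_{\overline{Tx}}H_1(V)\cdots H_m(V)\,.
\end{equation}

\section{An identity for series and parallel extensions}\label{sec:identity}\noindent
This section contains the only computation of the proof. Call $x\in G(k,n)$ \emph{admissible} if $x\not\subseteq\CC^{n-1}$ and $e_n\notin x$, that is, if $n$ is neither a loop nor a coloop of $\M_x$. Let $x^-=x\cap\CC^{n-1}$, and let $x^+$ be the coordinate projection of $x$ to $\CC^{n-1}$. These subspaces represent the contraction and the deletion of $n$. If $x$ is admissible, then $x^-\subset x^+$ have dimensions $k-1$ and $k$, both extensions of $x$ are again admissible, and
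\begin{equation}\label{eq:minors}
  \bigl(\Par(x)^-,\Par(x)^+\bigr)=(x^-,\,x)\,,\qquad
  \bigl(\Ser(x)^-,\Ser(x)^+\bigr)=(x,\ x^+\oplus\CC e_n)\,.
\end{equation}
Let $Y_x$ be the closure of the $(\CC^*)^{n-1}$-orbit of $(x^-,x^+)$ in the variety of flags $U\subset W\subseteq\CC^{n-1}$ of dimensions $k-1$ and $k$. For $a\in[m]$ define
\[
  f_a(x)\ =\ u_a\int_{Y_x}\ \prod_{i\leq a}H_i(W)\ \prod_{i>a}H_i(U)\,.
\]

\begin{theorem}\label{thm:identity}
Let $x$ be admissible. Then $\Sc^c(\M_x)=f_1(x)+\dots+f_m(x)$, and for every $a\in[m]$,
\[
  f_a(\Par(x))\ =\ u_a\sum_{i\leq a}f_i(x)\,,\qquad
  f_a(\Ser(x))\ =\ u_a\sum_{i>a}f_i(x)\,.
\]
\end{theorem}

\begin{proof}
We first write the three left-hand sides as integrals over one variety,
\[
  Z\ =\ \{(U,V,W)\mid (U,W)\in Y_x\,,\ \ U\subset V\subset W\oplus\CC e_n\,,\ \ \dim V=k\}\,.
\]
This is the $\PP^1$-bundle over $Y_x$ of lines $V/U$ in $W/U\oplus\CC e_n$. The last factor of $T$ acts transitively on each fiber minus the two points $V=W$ and $V=U\oplus\CC e_n$. As $x$ is admissible, $z=(x^-,x,x^+)$ is neither of these points, so the orbit $Tz$ is dense and open in $Z$. By \eqref{eq:minors}, the equivariant morphisms that send $(U,V,W)$ to
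\[
  V\,,\qquad (U,V)\,,\qquad (V,\ W\oplus\CC e_n)
\]
therefore map $Z$ onto $\overline{Tx}$, $Y_{\Par(x)}$ and $Y_{\Ser(x)}$, respectively. They are injective on $Tz$, where $U=V^-$ and $W=V^+$, and hence birational. For $0\leq p\leq q\leq m$ put
\[
  I(p,q)\ =\ \int_Z\ \prod_{i\leq p}H_i(W)\prod_{p<i\leq q}H_i(V)\ \prod_{i>q}H_i(U)\,.
\]
Then \eqref{eq:dual} and (C2) give
\[
  \Sc^c(\M_x)=I(0,m)\,,\quad f_a(\Par(x))=u_a\,I(0,a)\,,\quad f_a(\Ser(x))=u_a\,I(a,m)\,.
\]
So all three claims follow from
\begin{equation}\label{eq:telescope}
  I(p,q)\ =\ f_{p+1}(x)+\dots+f_q(x)\,.
\end{equation}

To prove \eqref{eq:telescope}, note that $I(p,p)=0$ by (C2), because its integrand is pulled back from $Y_x$. Now let $q>p$ and $\xi=c_1((V/U)^*)$. By (C1) we have $H_q(U)=(1-u_q\xi)\,H_q(V)$, that is,
\[
  H_q(V)-H_q(U)\ =\ u_q\,\xi\,H_q(V)\,.
\]
The $n$-th coordinate vanishes on $U$, so it is a section of $(V/U)^*$. It is a linear coordinate on each fiber of $Z$, and its zero scheme is the reduced divisor $\{V=W\}\cong Y_x$. Thus (C3) yields
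\[
  I(p,q)-I(p,q-1)\ =\ u_q\int_{Y_x}\ \prod_{i\leq q}H_i(W)\ \prod_{i>q}H_i(U)\ =\ f_q(x)\,.
\]
Adding up these differences proves \eqref{eq:telescope}.
\end{proof}

\section{Snake matroids and ribbon Schur functions}\label{sec:snakes}\noindent
We now fill a ribbon one box at a time. The resulting equality holds in the ring of symmetric functions, and therefore also in its quotient $A^\bullet(G(k,n))$.

\begin{theorem}\label{thm:ribbon}
For every composition $\mathbf b$ we have $\Sc^c(\Snake(\mathbf b))=s_{\rho(\mathbf b)}$.
\end{theorem}

\begin{proof}
The snake matroid of a single box is represented by the admissible line $\CC(e_1+e_2)\subset\CC^2$. Apply $\Par$ for each box added to the right and $\Ser$ for each box added on top. By Lemma~\ref{lem:snake}, this gives an admissible $x$ that represents $\Snake(\mathbf b)$. We claim that $f_a(x)$ is the sum of $u^\tau$ over the semistandard tableaux $\tau$ of shape $\rho(\mathbf b)$ whose last box contains $a$.

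For a single box, $Y_x$ is a point and $f_a(x)=u_a$. A new box shares an edge only with the previous one. If that box contains $i$, then an entry $a$ may be placed to its right exactly when $i\leq a$, and on top of it exactly when $i>a$. These are the two rules of Theorem~\ref{thm:identity}, so the claim holds by induction. Summing over $a$ completes the proof.
\end{proof}

\subsection{Counting by descents}
The descent set $\Des(Q)$ of a standard Young tableau $Q$ consists of those $i$ for which $i+1$ lies in a lower row than $i$. For $\eta\vdash n-1$ let $\SYT_\eta(\mathbf b)$ be the set of standard Young tableaux $Q$ of shape $\eta$ with $\Des(Q)=\Des(\mathbf b)$. The Schubert coefficients now come from Gessel's expansion of ribbon Schur functions \cite[Theorem~7]{Gessel}, whose standard proof by row insertion we include.

\begin{theorem}\label{thm:descents}
Let $\mathbf b$ be a composition of $n-1$ with $k$ parts and let $\eta\subseteq k\times(n-k)$. Then $d_{\eta^c}(\Snake(\mathbf b))=|\SYT_\eta(\mathbf b)|$ if $\eta\vdash n-1$, and $d_{\eta^c}(\Snake(\mathbf b))=0$ otherwise.
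\end{theorem}

\begin{proof}
Reading the boxes in order identifies the semistandard tableaux of shape $\rho(\mathbf b)$ with the words $w\in[m]^{n-1}$ such that $\{i\mid w_i>w_{i+1}\}=\Des(\mathbf b)$. Row insertion is a bijection from words $w$ to pairs $(P,Q)$ of a semistandard and a standard tableau of the same shape. The tableau $P$ has the same entries as $w$, and $\Des(Q)=\{i\mid w_i>w_{i+1}\}$; see \cite[Sections~1.1 and~4.1]{FultonYT}. Hence $s_{\rho(\mathbf b)}=\sum_{\eta\vdash n-1}|\SYT_\eta(\mathbf b)|\,s_\eta$, and we compare coefficients in Theorem~\ref{thm:ribbon}.
\end{proof}

\section{Applications}\noindent
Theorem~\ref{thm:identity} does not require $\M_x$ to be a snake, nor $\overline{Tx}$ to be a Richardson variety. In particular it recovers, for admissible subspaces and in dual form, the identity \cite[Theorem~3.1]{HSVV} that was obtained there through $K$-theory.

\begin{corollary}
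Let $x$ be admissible and $b\geq1$. Then
\[
  \Sc^c\bigl(\M_{\Par^{b-1}(\Ser(x))}\bigr)+\Sc^c\bigl(\M_{\Par^{b}(x)}\bigr)\ =\ s_{[b]}\,\Sc^c(\M_x)\,.
\]
\end{corollary}

\begin{proof}
Theorem~\ref{thm:identity} gives $f_a(\Ser(x))+f_a(\Par(x))=u_a\Sc^c(\M_x)$. Apply the linear rule for $\Par$ another $b-1$ times and sum over the last index. The right-hand side becomes $\Sc^c(\M_x)$ times $\sum_{a_1\leq\dots\leq a_b}u_{a_1}\cdots u_{a_b}=s_{[b]}$.
\end{proof}

\begin{example}
Let $x\in G(2,4)$ be generic and take $m=2$. Then $Y_x$ is the graph of the quadratic Cremona transformation of $\PP^2$. The classes $\alpha=c_1(U^*)$ and $\beta=c_1(\CC^3/W)$ thus have $\int\alpha^2=1$ and $\int\alpha\beta=2$ and $\int\beta^2=1$. From $H_i(U)=1+u_i\alpha+u_i^2\alpha^2$ and $H_i(W)=1+u_i\beta$ we get
\[
  f_1(x)\ =\ 2u_1^2u_2+u_1u_2^2\,,\qquad f_2(x)\ =\ u_1u_2^2\,.
\]
Their sum is $2s_{[2,1]}$, in agreement with the fact that $\overline{Tx}$ is a quadric section of $G(2,4)$.
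\end{example}

\section{An open problem}\noindent
The polynomials $f_a(x)$ single out the last element of the ground set. This suffices for snakes, where every extension takes place at the newest element. General series--parallel matroids require extensions at other elements as well.

\begin{problem}
Find a tableau model for the polynomials $f_a(x)$ when $\M_x$ is an arbitrary connected series--parallel matroid.
\end{problem}

\end{document}
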